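\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ee}{{\rm e}}

\begin{document}
\title{Linear inequalities between the Betti numbers of almost free torus actions, and the toral rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear inequalities satisfied by the rational Betti numbers of spaces with an almost free action of a torus of rank $r$ are determined, up to additive constants, in each dimension and for vanishing first Betti number.

The total Betti number is proved to be at least $(2-o(1))^r$ when the orbit space has dimension $o(r)$, and exponential in $r$ when it has dimension $O(r)$. Halperin's conjectured bound $2^r$ is obtained when the orbit space has dimension at most $7$, or at most $3\nu-4$ where $\nu$ is the first odd degree with nonzero cohomology. The conjecture itself is not settled here.
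\begin{keywords} toral rank, Hirsch--Brown model, direct image, Boij--S\"oderberg theory.
\end{keywords}
\noindent{\textbf{AMS-classification:}} Primary: 55N91, 57S10, secondary: 13D02, 55P62.
\end{abstract}

\section{Introduction:}
This paper is concerned with the restrictions which an almost free torus action imposes on Betti numbers. Halperin \cite{Halperin} conjectured that their sum is at least $2^r$, where $r$ is the rank of the torus. The present work falls short of this conjecture in general. It solves the linear part of the problem, and proves the conjecture, exactly or up to a subexponential factor, when the orbit space is small.

The published general lower bounds known to me are linear in $r$. They are due to Allday and Puppe \cite{AP}, whose bound gives the conjecture for $r\leq3$, to Amann \cite{Amann}, and to Zoller \cite{Zoller}, who introduced Boij--S\"oderberg theory in this question. Walker's total rank theorem \cite{Walker} gives the conjecture under formality hypotheses, see \cite{AZ}, where some small codimensions are also treated. For nilmanifolds with a centre of codimension at most $7$, it is proved in \cite{CJ}. On the other hand, the examples of Iyengar and Walker \cite{IW} show that the bound $2^r$ does not follow from the module structure of equivariant cochains alone.

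Consider a torus $\T$ of rank $r\geq1$ and a connected finite $\T$-CW complex $X$ with finite isotropy groups, for instance a compact connected manifold with a smooth almost free action. Cohomology has rational coefficients. Put
\[P_X(u)=\sum_x b_x(X)u^x,\qquad h=P_X(1),\qquad m=\lfloor d/2\rfloor,\]
where $d$ is the top degree of $H^*(X/\T)$. To integers $x_0<\dots<x_r$ whose consecutive differences are odd, associate the \emph{pure polynomial}
\begin{equation}\label{pure}
\Pi_{\underline x}(u)=\sum_{i=0}^r\frac{u^{x_i}}{\prod_{j\neq i}\vert x_i-x_j+i-j\vert}.
\end{equation}

The paper is organised in the following way. In section \ref{unfold}, the minimal model of the action is unfolded into a periodic complex of graded free modules.

In section \ref{cone}, it is proved that $P_X$ is a nonnegative combination of pure polynomials (theorem \ref{decomp}). Up to additive constants, this accounts for all linear inequalities between Betti numbers (theorem \ref{ineq}).

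In section \ref{direct}, the periodic complex is paired with direct images of line bundles on $(\PP^1)^{r-1}$. This bounds $h$ from below by the length of a polynomial with a root of order $r$. That section does not depend on section \ref{cone}.

Finally, section \ref{total} establishes the estimates
\[h\geq2^r\left(\frac m{\ee(r+m)}\right)^{m/2}\qquad\text{and}\qquad
h\geq\exp\left(\frac{4r^2}{\pi\ee(2r+d)}\right)\]
(theorem \ref{expo}). It also proves $h\geq2^r$ for $d\leq7$ (theorem \ref{seven}), for $\dim X\leq13$, and for $d\leq3\nu-4$, where $\nu$ is the least odd integer with $b_\nu(X)\neq0$ (theorem \ref{conn}).

\section{Unfolding of the minimal model:}\label{unfold}
\subsection{The Borel fibration:}\label{borel}
Call $X_\T$ the Borel construction. Put $S=H^*(B\T)=\Q[t_1,\dots,t_r]$, $\mm=(t_1,\dots,t_r)$ and $H=H^*(X)$. The isotropy groups being finite, $H^*(X_\T)\cong H^*(X/\T)$ is finite dimensional. The top corner of the Leray spectral sequence of $X\times E\T\to X_\T$ survives, so that $P_X$ has degree $n=r+d$. The same spectral sequence gives $\chi(X)=0$, so that $h$ is even.

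The minimal Hirsch--Brown model \cite{AP} is the free module $F=S\otimes H$, with $\deg t_i=2$, together with an $S$-linear differential $D$ of degree $1$ such that
\begin{equation}\label{HB}
D(F)\subset\mm F\qquad\text{and}\qquad H^*(F,D)\cong H^*(X_\T)\ \text{ as $S$-modules.}
\end{equation}
An integer $g\geq0$ will be called \emph{admissible} if $D(H^x)$ has no component in $S\otimes H^0$ for $x<2g$. For degree reasons, this concerns only odd $x$. Thus $0$ is always admissible, and $g$ is admissible if the odd Betti numbers vanish in degrees less than $2g$. Moreover $1$ is admissible if $H^2(B\T)\to H^2(X_\T)$ is injective, because the kernel of this map is $D(H^1)$.

To prove $h\geq2^r$ one may assume this injectivity. Indeed, otherwise one can write $\T=\T'\times S^1$ in such a way that the projection onto $S^1$ has zero class in $H^2(X_\T)$. The Gysin sequence then gives $P_X=(1+u)P_{X/S^1}$, and $\T'$ acts almost freely on $X/S^1$ with the same orbit space.

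\subsection{The periodic complex:}
From now on $S$ is also graded by the \emph{weight}, for which each $t_i$ has weight $1$. The twists $S(-w)$ refer to the weight. For $i\in{\mathbb Z}$ put
\begin{equation}\label{G}
G_i=\bigoplus_{x\equiv i\ ({\rm mod}\ 2)}H^x\otimes S\Big(-\frac{x+i}2\Big).
\end{equation}
The component of $D$ from $H^x$ to $S\otimes H^{x+1-2a}$ has coefficients of weight $a\geq1$. Hence $D$ defines weight preserving maps $G_i\to G_{i-1}$ with entries in $\mm$. This is a graded form of the expansion of a differential module \cite{ABI}.

One has $G_{i+2}=G_i(-1)$. The weight $w$ part of $G_i$ is the degree $2w-i$ part of $F$, so that
\begin{equation}\label{HG}
H_i(G)_w\cong H^{2w-i}(X_\T).
\end{equation}
In particular every $H_i(G)$ has finite length.

\section{The cone of Poincar\'e polynomials:}\label{cone}
\subsection{Pure resolutions:}
The Betti table of a bounded complex $C$ of finitely generated graded $S$-modules is $\beta_{i,w}(C)=\dim{\rm Tor}^S_i(C,\Q)_w$. A nonzero module of finite length is \emph{pure of type} $w_0<\dots<w_r$ if its ${\rm Tor}_i$ is concentrated in weight $w_i$ for each $i$. By the Herzog--K\"uhl equations, its Betti numbers are then proportional to $\prod_{j\neq i}\vert w_i-w_j\vert^{-1}$. It vanishes in weights greater than $w_r-r$. Two results will be used.
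\begin{itemize}
\item[(A)] Pure modules of finite length exist for every type (Eisenbud and Schreyer \cite{ES}).
\item[(B)] If the homology of $C$ has finite length, then $\beta(C)$ is a nonnegative rational combination of Betti tables of homological shifts of pure modules of finite length (Eisenbud and Erman \cite{EE}).
\end{itemize}
Consider the substitution which replaces the position $(i,w)$ of a table by $u^{2w-i}$. For a pure module of type $(w_j)$ placed in homological degree $i_0$, it produces the exponents $x_j=2w_j-i_0-j$. Their consecutive differences are odd and positive, and $x_i-x_j+i-j=2(w_i-w_j)$. The table thus becomes a positive multiple of $\Pi_{\underline x}$.

\subsection{Decomposition:}
\begin{theorem}\label{decomp}
$P_X$ is a nonnegative rational combination of pure polynomials $\Pi_{\underline x}$ with $0\leq x_0$ and $x_r\leq n$.
\end{theorem}
\begin{proof}
For a large even integer $\ell$, call $C$ the truncated complex
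\[G_\ell/DG_{\ell+1}\longrightarrow G_{\ell-1}\longrightarrow\dots\longrightarrow G_1\longrightarrow{\rm Ker}(D\vert_{G_0}).\]
Its homology has finite length by \eqref{HG}. Filter it in three steps, with quotients the term of degree $0$, the free middle part, and the term of degree $\ell$. By Hilbert's syzygy theorem, the first and the last contribute to ${\rm Tor}_i(C,\Q)$ only for $0\leq i\leq r$ and $\ell\leq i\leq\ell+r$ respectively. The middle part is minimal. Therefore
\begin{equation}\label{bulk}
{\rm Tor}_i(C,\Q)\cong G_i\otimes_S\Q\qquad\text{for }i\in I:=[r+2,\ell-2].
\end{equation}
The groups ${\rm Tor}_i(C,\Q)$ vanish for $i\notin[0,\ell+r]$. By the periodicity of $G$, their dimensions are bounded independently of $i$ and $\ell$.

Decompose $\beta(C)$ according to (B), and call a summand \emph{inner} if its $r+1$ homological degrees all lie in $I$. The other summands are supported in degrees $i\leq2r+1$ or $i\geq\ell-r-1$. All coefficients being nonnegative, the sum of their entries is bounded independently of $\ell$.

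Apply now the above substitution to the part of the table where $i\in I$. By \eqref{G} and \eqref{bulk}, any two consecutive values of $i$ contribute $P_X$. Thus $\frac\ell2P_X$ differs by a bounded amount from the image of the inner summands. This image lies in the cone spanned by the pure polynomials with exponents in $[0,n]$. This cone is spanned by finitely many rational vectors, so it is closed, and it contains $P_X$ as one sees by letting $\ell\to\infty$. Since $P_X$ is rational, the coefficients can be chosen rational.
\end{proof}

\subsection{Realisation:}
Fix now $r$ and an integer $n\geq r+2$. Call ${\mathcal B}_{r,n}$ the set of the polynomials $P_X$, for all $X$ as in the introduction with $b_1(X)=0$ and $\deg P_X\leq n$.
\begin{theorem}\label{ineq}
A linear form on the polynomials of degree at most $n$ is bounded from below on ${\mathcal B}_{r,n}$ if and only if it is nonnegative on all the $\Pi_{\underline x}$ with $2\leq x_0$ and $x_r\leq n$.
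\end{theorem}
\begin{proof}
Decompose an element of ${\mathcal B}_{r,n}$ by theorem \ref{decomp}. No term has $x_0=1$ because $b_1=0$. The terms with $x_0=0$ have bounded coefficients because $b_0=1$. The condition is therefore sufficient.

Conversely, take $\underline x$ with $2\leq x_0$ and $x_r\leq n$. By (A) there is a pure module $M$ of type $w_i=(x_i-x_0+i)/2$. Put $a=\lfloor(n-r)/2\rfloor\geq1$ and $R=S/\mm^{a+1}$. Since $w_0=0$ and $w_r-r\leq a$, $M$ is an $R$-module. Place its weight $w$ part in degree $x_0+2w$, and consider the square zero extension $A_j=R\oplus M^{\oplus j}$.

This is a finite dimensional graded commutative algebra with $A_j^0=\Q$ and $A_j^1=0$, and it vanishes in degrees greater than $n-r$. It is the cohomology of a formal simply connected finite complex $Y_j$ (see \cite{FHT}). Some nonzero multiples of $t_1,\dots,t_r$ are the Chern classes of a principal $\T$-bundle $X_j\to Y_j$.

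By formality, $H^*(X_j)$ is the Koszul homology ${\rm Tor}^S(A_j,\Q)$. In it, ${\rm Tor}_i(M,\Q)$ lies in degree $x_0+2w_i-i=x_i$. Thus
\[P_{X_j}=P_{X_0}+jc\,\Pi_{\underline x}\ \in\ {\mathcal B}_{r,n}\]
for all $j\geq0$, with a fixed $c>0$. The condition is therefore necessary.
\end{proof}

\section{Direct images from a product of projective lines:}\label{direct}
Return to a single space $X$, with $n=r+d$. Choose an admissible integer $g$, and put
\[N=r+m=\Big\lfloor\frac{n+r}2\Big\rfloor,\qquad W=\{g+1,\dots,N\}.\]

\subsection{Test bundles:}
The following bundles are those of \cite{ES}. Take positive rational numbers $z_1,\dots,z_{r-1}$ with a common denominator $\kappa$, and put $p(w)=\prod_a(z_a-w)$. Regard $\PP^{r-1}={\rm Proj}\,S$ as the space of binary forms of degree $r-1$, and consider the finite map
\[\phi\colon(\PP^1)^{r-1}\longrightarrow\PP^{r-1},\qquad\big([\alpha_a:\beta_a]\big)_a\longmapsto\prod_a(\alpha_a^\kappa\xi+\beta_a^\kappa\eta).\]
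It is flat, since both varieties are smooth of the same dimension. Hence
\[{\mathcal E}=\phi_*{\mathcal O}(\kappa z_1-1,\dots,\kappa z_{r-1}-1)\]
is a vector bundle.

The cohomology of ${\mathcal E}(-w)$ can be computed in one step on $(\PP^1)^{r-1}$, where $\phi^*{\mathcal O}(1)={\mathcal O}(\kappa,\dots,\kappa)$. The K\"unneth formula gives
\begin{equation}\label{supernat}
\dim H^j\big({\mathcal E}(-w)\big)=
\begin{cases}\kappa^{r-1}\vert p(w)\vert&\text{if }j=\#\{a:z_a<w\},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The class of the unit:}
\begin{lemma*}
Let $p$ be a real polynomial of degree $r-1$ with simple positive roots. Suppose that each interval $[w,w+1)$, $w\in{\mathbb Z}$, contains at most one root. Then, the maximum of the empty set being $0$,
\[\vert p(0)\vert\leq(h-1)\max_{w\in W}\vert p(w)\vert.\]
\end{lemma*}
\begin{proof}
By continuity, one may suppose that the roots are rational and that $p$ is as above. Choose a homogeneous basis of $H$. Each generator of $G$ has then a cohomological degree $x$, a position $i$, and a weight $w=(x+i)/2$.

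Call $G'$ the span of the generators for which $i\leq0$, or $w\leq g$, or $x=0$. It is a subcomplex, because $D$ lowers the position and the weight of generators, and vanishes on $H^0$. Put $G''=G/G'$.

The generators of $G'_1$ have $x\leq2g-1$. As $g$ is admissible, the projection of $G'$ onto $H^0\otimes S\subset G_0$ is a chain map. Thus $S$, in position $0$, is a direct summand of $G'$.

Denote by ${\mathcal G}$, ${\mathcal G}'$ and ${\mathcal G}''$ the associated complexes of vector bundles on $\PP^{r-1}$, tensored with ${\mathcal E}$, position $i$ being cohomological degree $-i$. Compute their hypercohomology with the standard \v Cech cover. The double complexes have only $r$ rows, so that both spectral sequences converge. By \eqref{HG}, ${\mathcal G}$ is exact. It follows that
\[H^0({\mathcal E})\hookrightarrow{\mathbb H}^0({\mathcal G}')\cong{\mathbb H}^{-1}({\mathcal G}''),\]
and therefore
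\begin{equation}\label{count}
\kappa^{r-1}\vert p(0)\vert\leq\sum_{i=1}^r\dim H^{i-1}({\mathcal G}''_i).
\end{equation}
The generators occurring on the right have $x>0$ and $g<w\leq(n+r)/2$, that is $w\in W$. By \eqref{supernat}, a basis vector of $H^x$ contributes at position $i\equiv x$ (mod $2$) only if
\[i-1-\#\Big\{a:z_a<\frac{x+i}2\Big\}=0.\]
When $i$ increases by $2$, the left hand side increases by at least $1$, because of the hypothesis on the roots. So each of the $h-1$ basis vectors of positive degree contributes to \eqref{count} at most once, and by at most $\kappa^{r-1}\max_W\vert p\vert$.
\end{proof}

\subsection{A polynomial with a root of order $r$:}
For graded nilpotent Lie algebras, Deninger and Singhof \cite{DS} bounded the total Betti number from below by the length of a graded Euler characteristic. No second grading is available on $H$ here, and the following statement replaces it.
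\begin{proposition}\label{poly}
There is a real polynomial $f(\zeta)=1+\sum_{w\in W}a_w\zeta^w$ which is divisible by $(1-\zeta)^r$ and satisfies $1+\sum\vert a_w\vert\leq h$. Moreover, for every real polynomial $q$ of degree less than $r$,
\begin{equation}\label{allq}
\vert q(0)\vert\leq(h-1)\max_{w\in W}\vert q(w)\vert.
\end{equation}
\end{proposition}
\begin{proof}
The set $W$ has at least $r$ elements. Otherwise a polynomial with $r-1$ distinct positive integer roots, including all of $W$, would contradict the lemma. Thus $\max_W\vert q\vert$ is a norm on the polynomials of degree less than $r$.

Choose $p$ of norm $1$ with $p(0)$ maximal. By the Hahn--Banach theorem there are real numbers $a_w$ such that
\[q(0)+\sum_{w\in W}a_wq(w)=0\ \text{ whenever }\deg q<r,\qquad\sum_{w\in W}\vert a_w\vert=p(0).\]
The first condition says that $f$ vanishes to order at least $r$ at $1$. Taking $q=p$, one finds $p(w)=-{\rm sign}(a_w)$ whenever $a_w\neq0$.

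By Descartes' rule, the coefficients of $f$ change sign at least $r$ times. Hence $p$ takes the values $\pm1$ alternately at $r$ points of $W$. It has therefore degree $r-1$, and its roots are simple, positive, and strictly separated by integers. The lemma gives $p(0)\leq h-1$, which proves both assertions.
\end{proof}
Call ${\mathsf T}_k$ the Chebyshev polynomials. For $r\geq2$ and $N'\geq N$, apply \eqref{allq} to ${\mathsf T}_{r-1}$ transported to the interval $[g+1,N']$. This gives
\begin{equation}\label{cheb}
h\geq1+{\mathsf T}_{r-1}\left(\frac{N'+g+1}{N'-g-1}\right).
\end{equation}
As $h$ is even, one recovers in particular $h\geq2^r$ for $r\leq2$.

\section{Total Betti number:}\label{total}
Write $f=(1-\zeta)^rQ$. Then $Q(0)=1$, $\deg Q\leq m$, and $\vert f\vert\leq h$ on the unit circle.

\subsection{Exponential bounds:}
\begin{theorem}\label{expo}
With the convention $0^0=1$, one has
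\[h\geq2^r\left(\frac m{\ee(r+m)}\right)^{m/2}\qquad\text{and}\qquad
\log h\geq\frac{4r^2}{\pi\ee(2r+d)}.\]
In particular $h\geq c_d\,2^rr^{-d/4}$ for some $c_d>0$ depending only on $d$. Also $h\geq(2-o(1))^r$ if $d=o(r)$, and $h$ grows exponentially with $r$ if $d=O(r)$.
\end{theorem}
\begin{proof}
If $m=0$, then $h\geq f(-1)=2^r$. Otherwise consider the arc $\{-\ee^{i\theta}:\vert\theta\vert\leq2\alpha\}$ with $0<\alpha<\frac\pi2$. Its logarithmic capacity is $\sin\alpha$, so that a monic polynomial of degree $m$ has modulus at least $\sin^m\alpha$ somewhere on it (\cite{Ransford}, chapter 5). This applies to $\zeta^mQ(1/\zeta)$, which has the same modulus as $Q$ on the unit circle.

Since $\vert1-\zeta\vert\geq2\cos\alpha$ on the arc, one gets $h\geq2^r\cos^r\alpha\sin^m\alpha$. Take $\sin^2\alpha=m/N$ and use $(r/N)^r\geq\ee^{-m}$ to obtain the first inequality.

The second is an estimate on the multiplicity of a root, of the kind found in \cite{BEK}. The function $\ee^{-iN\theta/2}f(\ee^{i\theta})$ vanishes to order $r$ at $0$, and its $r$-th derivative is bounded by $h(N/2)^r$. Taylor's formula and $r!\geq(r/\ee)^r$ give
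\[\vert f(\ee^{i\theta})\vert\leq h\,\min\big(1,\vert\theta\vert/\theta_0\big)^r,\qquad\theta_0=\frac{2r}{\ee N}<\pi.\]
By Jensen's inequality,
\[0=\log\vert f(0)\vert\leq\frac1{2\pi}\int_{-\pi}^\pi\log\vert f(\ee^{i\theta})\vert\,d\theta\leq\log h-\frac{r\theta_0}\pi,\]
and it remains to use $2N\leq2r+d$.
\end{proof}

\subsection{Orbit spaces of dimension at most seven:}
\begin{theorem}\label{seven}
If $d\leq7$, then $h\geq2^r$.
\end{theorem}
\begin{proof}
By \S\ref{borel} one may take $g=1$, and one has $m\leq3$. For $r=3$ and $r=4$, use \eqref{cheb} with $N'=r+3$, together with ${\mathsf T}_2(2)=7$ and ${\mathsf T}_3(\frac95)>17$.

Suppose $r\geq5$. As $f$ has no linear term, $Q=1+r\zeta+\cdots$. Put $s=\sin\alpha$ and $c=\cos\alpha$ with $0<\alpha<\frac\pi2$, and
\[\omega(\zeta)=(1+\zeta)(1+2\zeta\cos2\alpha+\zeta^2).\]
Since $\deg Q\leq3$, the residues of $Q/(\zeta^2\omega)$ at its finite poles add up to zero. The residue at $0$ is $r-1-2\cos2\alpha=r-3+4s^2$. At $-1$ one has $\vert\omega'\vert=4s^2$ and $\vert Q\vert\leq2^{-r}h$. At $-\ee^{\pm2i\alpha}$ one has $\vert\omega'\vert=8s^2c$ and $\vert Q\vert\leq(2c)^{-r}h$. Therefore
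\[2^{-r}h\ \geq\ \frac{4s^2(r-3+4s^2)}{1+c^{-r-1}}.\]
Choose $s^2=2v$ with $v=\frac1{r+1}\leq\frac16$. The numerator is $8(1-4v+8v^2)\geq\frac{40}9$. The denominator is $1+(1-2v)^{-1/(2v)}\leq\frac{35}8$, which is smaller.
\end{proof}

\begin{corollary*}
If $\deg P_X\leq13$, in particular if $\dim X\leq13$, then $h\geq2^r$.
\end{corollary*}
\begin{proof}
Again one may take $g=1$. The case $r\leq3$ is in \cite{AP}, and $r\geq6$ forces $d\leq7$. If $r=4$, then $N\leq8$ and \eqref{cheb} gives $h\geq1+{\mathsf T}_3(\frac53)>14$. If $r=5$, then $N\leq9$ and $h\geq1+{\mathsf T}_4(\frac{11}7)>30$. One concludes because $h$ is even.
\end{proof}

\subsection{Spaces without odd cohomology in low degrees:}
\begin{theorem}\label{conn}
Let $\nu$ be the least odd integer such that $b_\nu(X)\neq0$. If $d\leq3\nu-4$, then $h\geq2^r$.
\end{theorem}
A hypothesis of the same kind was used by Erman \cite{Erman} for resolutions of graded modules, with $2$ in place of $3$ and a bound on each Betti number.
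\begin{proof}
Write $\nu=2g+1$, so that $g$ is admissible and $m\leq3g-1$. By theorem \ref{seven} one may suppose $g\geq2$. Put $k=r-1$, which may be supposed at least $2$, and $N'=k+3g\geq N$.

Suppose first $k\leq2g+5$. Then \eqref{cheb} reads $h\geq1+{\mathsf T}_k(y)$ with
\[y=\frac{k+4g+1}{k+2g-1}\geq\frac32.\]
For such $y$, the recurrence relation gives ${\mathsf T}_{j+1}(y)\geq(2y-1){\mathsf T}_j(y)\geq2{\mathsf T}_j(y)$. If $k=2$, then $y>2$ and ${\mathsf T}_2(y)>7$. If $3\leq k\leq5$, then $y\geq\frac74$, and ${\mathsf T}_3(\frac74)>2^4$. If $k\geq6$, use ${\mathsf T}_6(\frac32)=161>2^7$. In each case $h\geq2^{k+1}$.

Suppose now $k\geq2g+6$. The set $\{g+1,\dots,N'\}$ has $L=k+2g$ elements. The discrete Chebyshev polynomial (\cite{Szego}, \S2.8) and its norm are given by
\[\tau(x)=\sum_{j=0}^k(-1)^j\binom{k+j}j\binom{L-1-j}{k-j}\binom xj,\qquad
\sum_{x=0}^{L-1}\tau(x)^2=\binom{2k}k\binom{L+k}{2k+1}.\]
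Apply \eqref{allq} to $q(w)=\tau(w-g-1)$, and bound the maximum by the square root of this sum. One has $q(0)=\sum_jv_j$, with positive terms
\[v_j=\binom{k+j}j\binom{L-1-j}{k-j}\binom{g+j}j.\]
Put $\Lambda=q(0)/v_k$ and $\gamma_j=4^{-j}\binom{2j}j$. One obtains
\[h^2\geq\Lambda^2\,\frac{\binom{2k}k\binom{k+g}k^2}{\binom{2k+2g}{2k+1}}
=4^k\Lambda^2\,\frac{(2k+1)\gamma_k^2}{2g}\,\frac{\gamma_g}{\gamma_{k+g}}
\geq4^k\Lambda^2\frac{\sqrt{k+g}}{2\sqrt\pi\,g^{3/2}}.\]
The last step uses the Wallis inequalities $(2j+1)\gamma_j^2\geq\frac2\pi$ and $\frac1{2\sqrt j}\leq\gamma_j\leq\frac1{\sqrt{\pi j}}$. It thus suffices to prove
\begin{equation}\label{last}
\Lambda^2\sqrt{k+g}\geq8\sqrt\pi\,g^{3/2}.
\end{equation}
For $0\leq i\leq2$, since $k\geq2g+6\geq10$,
\[\frac{v_{k-i-1}}{v_{k-i}}=\frac{k-i}{2k-i}\cdot\frac{k-i}{k-i+g}\cdot\frac{2g+i}{i+1}\geq\frac49\cdot\frac23\cdot\frac{2g+i}{i+1},\]
and consequently
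\[\Lambda\geq\sum_{i=0}^3\Big(\frac8{27}\Big)^i\binom{2g-1+i}i.\]
For $g=2$ this gives $\Lambda>\frac72$. As $k+g\geq12$, the left hand side of \eqref{last} exceeds $42$, while the right hand side is less than $41$.

For $g\geq3$, consider the terms $i=1,2,3$. Their quotients by $g$ are nondecreasing in $g$, and their sum exceeds $5$ at $g=3$. Thus $\Lambda\geq\frac53g$. As $k+g\geq3g$, the left hand side of \eqref{last} is at least $\frac{25}3\sqrt3\,g^{3/2}>8\sqrt\pi\,g^{3/2}$.
\end{proof}

Theorem \ref{decomp} by itself cannot give much more. Take $x_i=2w_i-i$, where the $w_i$ run through $\{0,\dots,N\}\setminus\Gamma$ for some set $\Gamma\subset\{1,\dots,N\}$ with $m$ elements. Then \eqref{pure} gives
\[\frac{\Pi_{\underline x}(1)}{\Pi_{\underline x}(0)}=\sum_{w=0}^N\binom Nw\prod_{a\in\Gamma}\Big\vert1-\frac wa\Big\vert.\]
Fix $g\leq m$, and let $\Gamma$ consist of $1,\dots,g$ and of $m-g$ consecutive integers next to $N/2$. This sum is then $O\big(2^rr^{(3g-m)/2}\big)$ as $r\to\infty$. So the decomposition into pure polynomials can improve neither the power $r^{-m/2}$ in theorem \ref{expo}, nor the number $7$ in theorem \ref{seven}, nor the factor $3$ in theorem \ref{conn}.

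\end{document}
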